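\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\wt}{\overset{\mathrm{w}}{\otimes}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title[Generic Nambu structures with Casimirs]{Global classification of generic Nambu structures with a complete set of Casimirs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Generic Nambu structures of degree $r\geq 2$ on an $n$-manifold which admit $n-r$ Casimir functions are classified, for all $n$ and $r$, up to isotopy along the leaves. The invariants are the modular periods and regularized volumes of the regular fibres of the Casimir map, together with formal periods carried by its singular fibres. The latter are generically absent in small codimension, but do occur in general. The proof rests on a smooth relative de Rham theorem for generic maps, valid for singularities of any corank. The space of deformations is described, and in degree $n-1$ a classification by weighted trees is obtained.
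\end{abstract}
\maketitle

\section{Introduction}

Radko \cite{Ra} showed that a generic Poisson structure on a closed oriented surface is determined by its curves of zeros and finitely many numbers. Mart\'inez Torres \cite{MT} proved the same for multi-vector fields of top degree, that is, for Nambu structures of top degree, in any dimension. His invariants are the oriented zero hypersurface, a \emph{modular period} for each of its components, and a \emph{regularized volume}. This leaves open what happens when the degree is smaller than the dimension, as it already is for Poisson structures on $3$-manifolds.

A Nambu structure of degree $r<n$ on $M^n$ contains a singular foliation, and no classification of all foliations can be expected. We consider the structures whose leaves are cut out by functions: there is a proper map $f\colon M\to N^{n-r}$, the \emph{Casimir map}, whose components have zero bracket with everything. For $r=2$ these are the Jacobian Poisson structures. Each regular fibre of $f$ carries a structure of top degree, so the numbers of \cite{MT} become functions on the space of fibres. The problem is whether these functions determine the structure across the singular fibres, whose singularities become arbitrarily complicated as $n-r$ grows.

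Call two structures \emph{conformal} if one is a positive multiple of the other. In top degree the conformal class of a generic structure is just its oriented zero hypersurface. In general it is determined by $f$ and an oriented hypersurface $H$. Our main result gives all the remaining invariants.

\begin{theorem}\label{thm:main}
Let $\Lambda_0$ and $\Lambda_1$ be conformal generic Nambu structures of degree $r\geq2$ on an oriented $n$-manifold, with Casimir map $f$. They are isotopic if and only if
\begin{enumerate}
\item[(i)] they have the same modular periods and regularized volumes on the regular fibres, and
\item[(ii)] the secondary periods of the pair $(\Lambda_0,\Lambda_1)$ vanish.
\end{enumerate}
Condition (ii) follows from (i) when $f$ and $f|_H$ are mild. This is the generic situation if $r\geq3$ and $n\leq 2r+2$, or if $r=2$ and $n\leq5$. In general (ii) cannot be omitted.
\end{theorem}

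Generic and mild maps are defined in Section \ref{sec:generic}; every stable map is generic. The secondary periods are formal power series attached to the cycles of the singular fibres (Definitions \ref{def:sec} and \ref{def:pair}). For $r=n$ the theorem is the one in \cite{MT}. The main step is the following linear statement, in which $\vartheta$ is the pullback of a volume form of $N$.

\begin{theorem}\label{thm:linear}
Let $f\colon M\to N$ be a generic map of oriented manifolds with fibres of dimension $r\geq1$. A smooth form $\alpha$ of top degree can be written as $\vartheta\wedge d\zeta$, with $\zeta$ smooth, if and only if its periods on the regular fibres and its secondary periods vanish. If $f$ is mild, the first condition implies the second.
\end{theorem}

For a submersion this is the linear part of Moser's theorem \cite{Mo} with parameters; see \cite{PT,VK} for other extensions of that theorem. In the presence of singularities, the smooth results that we know of concern particular types. Colin de Verdi\`ere and Vey \cite{CV} treated germs of Morse functions. Dufour, Molino and Toulet \cite{DMT} and Izosimov, Khesin and Mousavi \cite{IKM} treated Morse functions on surfaces, and Kudryavtseva and Martynchuk \cite{KM} treated cusps with one-dimensional fibres. For holomorphic germs there is a general theory, based on the Gauss--Manin connection \cite{Gr,Fr}.

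Our proof uses no normal form beyond the fold. We show that $\alpha$ comes from a closed form on the formal neighborhood of the graph of $f$, where the singularities of the fibres are no longer an obstacle. Passing to formal neighborhoods is a classical device for singular varieties \cite{Ha}, and the division lemma that we need is a relative of the one of de Rham and Saito \cite{Sa}. The cohomology of the formal neighborhood is then given by a theorem of Kashiwara and Schapira \cite{KS}.

We do not treat structures without enough Casimirs, nor Poisson structures of rank larger than two. We determine which secondary periods occur, but not which functions occur as volumes of the regular fibres.

The paper is organized as follows. Section \ref{sec:nambu} fixes notation. Section \ref{sec:generic} introduces generic structures and their invariants on the regular fibres. In Section \ref{sec:local} we study forms along the critical set and construct the secondary periods. Theorems \ref{thm:linear} and \ref{thm:main} are proved in Section \ref{sec:global}. Section \ref{sec:cohomology} describes the deformations. Section \ref{sec:families} deals with degree $n-1$, and gives an example with non-zero secondary periods.

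\section{Nambu structures}\label{sec:nambu}

A \emph{Nambu structure} of degree $r$ is an $r$-vector field $\Lambda$ whose bracket $\{g_1,\dots,g_r\}=\Lambda(dg_1\wedge\cdots\wedge dg_r)$ satisfies the Fundamental Identity \cite{Ta}. Any decomposable $r$-vector field which is tangent to an $r$-dimensional foliation away from its zeros is one. For $r\geq3$ there are no others \cite{DZ}.

Throughout, $M$ and $N$ are oriented manifolds of dimensions $n$ and $q=n-r$, and $f\colon M\to N$ is a proper smooth map. We write $F_y=f^{-1}(y)$, and $\Sigma$ for the critical set. We fix a volume form on $N$ and denote its pullback by $\vartheta$. Changing the volume form multiplies $\vartheta$ by a function of $f$, which affects none of our statements. So over a chart of $N$ we take
\[\vartheta=df_1\wedge\cdots\wedge df_q,\]
and we write $\vartheta_i$ for the same product with $df_i$ omitted.

We call $f$ a \emph{Casimir map} for $\Lambda$ if $i_{df_i}\Lambda=0$ for all $i$. Each $n$-vector field $\Theta$ defines such a structure by
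\begin{equation}\label{eq:jac}
\{g_1,\dots,g_r\}=\Theta(\vartheta\wedge dg_1\wedge\cdots\wedge dg_r).
\end{equation}
For generic $f$ there are no others. Indeed, if $\mu$ is a volume form then the $q$-form $i_\Lambda\mu$ is killed by every $df_i$, and hence is a multiple of $\vartheta$ by Lemma \ref{lem:div}(a) below.

Suppose that $\Theta$ is transverse to the zero section, with zero locus $H$, and let $h=\Theta(\mu)$. The \emph{logarithmic forms} are those of the type $\frac{dh}{h}\wedge\xi+\zeta$, with $\xi$ and $\zeta$ smooth. They form a complex $\Omega^\bullet(\log H)$. The \emph{residue} of such a form is the pullback of $\xi$ to $H$, and a logarithmic form with zero residue is smooth. The dual of $\Theta$ is the logarithmic form $\omega=\mu/h$. Its residue is a volume form on $H$, which we use to orient $H$.

Two conformal structures $\Lambda_0,\Lambda_1$ have the same oriented hypersurface $H$. We call them \emph{isotopic} if $\phi_1^*\Lambda_1=\Lambda_0$ for an isotopy $\phi_s$ of $M$ which preserves $f$ and $H$. Two arbitrary structures are isomorphic exactly when some diffeomorphism makes them conformal and isotopic.

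\section{Generic Nambu structures of arbitrary degree}\label{sec:generic}

A critical point is a \emph{fold} if in suitable coordinates $f(u,x)=(u,Q(x))$, where $u\in\R^{q-1}$ and $Q$ is a non-degenerate quadratic form on $\R^{r+1}$. It is a \emph{simple fold} if, in addition, it is the only critical point in its fibre.

\begin{definition}
The map $f$ is \textbf{generic} if
\begin{enumerate}
\item[(G1)] it is real analytic for some analytic structures on $M$ and $N$;
\item[(G2)] its $1$-jet is transverse to the strata of constant rank;
\item[(G3)] the simple folds are dense in $\Sigma$.
\end{enumerate}
A generic map is \textbf{mild} if every critical point has corank one and non-zero intrinsic Hessian, and if the covectors which annihilate the image of $df$ at the different critical points of a fibre are linearly independent.
\end{definition}

\begin{definition}
The Nambu structure \eqref{eq:jac}, of degree $r\geq2$, is \textbf{generic} if $\Theta$ is transverse to the zero section and both $f$ and $f|_H$ are generic.
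\end{definition}

Let us justify the terminology, taking $M$ closed. Conditions (G2) and (G3), and the independence of the covectors at points of corank one, are given by the jet and multijet transversality theorems \cite{GG}. They can be achieved inside finite-dimensional analytic families. So generic structures are dense among the pairs $(f,\Theta)$, for all $n$ and $r$. A stable map satisfies these transversality conditions and is equivalent to an analytic map, so it is generic. For $q\leq5$ the stable maps form an open dense set \cite{Mat}.

Points of corank two have codimension $2r+4$ in $M$. Points of corank one with zero Hessian have codimension $r+1+\binom{r+2}{2}$. Hence mildness is generic if $r\geq2$ and $q\leq r+3$, or if $r=1$ and $q\leq3$. Since the fibres of $f|_H$ have dimension $r-1$, this gives the ranges in Theorem \ref{thm:main}.

Let $\alpha$ be an $n$-form and $C$ a component of a regular fibre. Near $C$ we can write $\alpha=\vartheta\wedge\eta$. The number $\int_C\eta$ does not depend on $\eta$, and we call it the \emph{period} of $\alpha$ on $C$.

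For a generic Nambu structure, we call $F_y$ regular when $y$ is a regular value of both $f$ and $f|_H$. These values form an open dense set. The restriction of $\Lambda$ to a component $C$ of such a fibre is a generic multi-vector field of top degree, so it has the invariants of \cite{MT}.

\begin{definition}
The \textbf{modular period} of a component $c$ of $C\cap H$ is the period of $\Res\omega$ on $c$, for the map $f|_H$. The \textbf{regularized volume} of $C$ is
\[\lim_{\epsilon\to0}\int_{C\cap\{|h|\geq\epsilon\}}\eta,\qquad\text{where }\omega=\vartheta\wedge\eta.\]
\end{definition}

The limit does not depend on the defining function $h$ \cite{MT}. Both numbers are linear in $\omega$.

\section{Local characterization along the critical set}\label{sec:local}

In this section $f$ is generic and $r\geq1$. We work on $U=f^{-1}(V)$, where $V$ is an analytic chart of $N$. On the forms with formal parameters $t=(t_1,\dots,t_q)$ we consider the operators
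\[\delta=\sum_i df_i\wedge\frac{\partial}{\partial t_i},\qquad D=d-\delta\qquad\text{on }\ \Omega^\bullet(U)[[t]].\]
Substituting $t=y-f(x)$ identifies this complex with the Taylor expansions, along the graph of $f$, of families of forms on $U$ depending on $y\in V$. Then $D$ becomes the differential in the direction of $U$. We write $K_k$ for the part of $K$ of degree $k$ in $t$, so that $DK=0$ means $dK_k=\delta K_{k+1}$ for all $k$.

\begin{lemma}\label{lem:div}
The following hold for smooth forms on $U$.
\begin{enumerate}
\item[(a)] If $j\leq r-1$, a $(q+j)$-form killed by every $df_i$ is of the type $\vartheta\wedge\zeta$.
\item[(b)] If $j\leq r$, a $j$-form killed by $\vartheta$ is of the type $\sum df_i\wedge\zeta_i$.
\item[(c)] If $j\leq r$, a $\delta$-closed $j$-form of degree $k\geq1$ in $t$ is $\delta$-exact.
\item[(d)] An $n$-form vanishing on $\Sigma$ is of the type $\vartheta\wedge\eta$.
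\item[(e)] A $\delta$-closed $(r+1)$-form $\gamma$ of degree $k\geq0$ in $t$ is $\delta$-exact, provided that all the forms $\vartheta_i\wedge\gamma$ vanish on $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The statements are linear over $C^\infty(U)$, so it suffices to prove them near a point $p$. Let $S^k$ be the space of homogeneous polynomials of degree $k$ in $t$. Let $P_m$ be the complex, starting in degree $0$,
\[\Omega^0\otimes S^m\xrightarrow{\ \delta\ }\Omega^1\otimes S^{m-1}\xrightarrow{\ \delta\ }\cdots\xrightarrow{\ \delta\ }\Omega^m\xrightarrow{\ \vartheta\ }\Omega^{m+q}\xrightarrow{(df_i)}(\Omega^{m+q+1})^q.\]
Where the $df_i$ are part of a basis, $\delta$ is a polynomial de Rham differential, and $P_m$ is exact in degrees $\leq m+1$. Statements (a)--(c) say that $P_m$ is exact in degrees $\leq\min(r,m+1)$. Statement (e) concerns degree $r+1$, for $m=r+1+k$.

Let $\mathcal O$ be the ring of analytic germs at $p$, and $J$ the ideal of maximal minors of $df$. Suppose that $p$ has corank $c\geq1$. By (G2), $J$ is the ideal of maximal minors of a $c\times(c+r)$ matrix whose entries are part of a coordinate system. So $J$ has height $r+1$, and it is prime because the associated graded ring of $\mathcal O/J$ is a domain \cite{BV}. The points of corank one are dense in $\Sigma$, and form a submanifold of codimension $r+1$. Hence $J$ is the full ideal of analytic germs vanishing on $\Sigma$, at every point, and $\Sigma$ is coherent. We use two theorems of Malgrange \cite[Ch.~VI]{Ma}. The ring $C^\infty_p$ is flat over $\mathcal O$. Also, a smooth germ vanishing on a coherent analytic set lies in the ideal generated by the analytic germs which vanish on it. The second theorem gives (d).

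Consider $P_m$ with coefficients in $\mathcal O$, and suppose that it is exact in degrees $<j$, where $j\leq m+1$. The cokernel of $P_m^{j-1}\to P_m^j$ then has projective dimension at most $j$. By the Auslander--Buchsbaum formula its associated primes have height at most $j$. This cokernel contains the cohomology $H^j$, whose associated primes all contain $J$. By induction, $H^j=0$ for $j\leq\min(r,m+1)$, and flatness gives (a)--(c). For $m>r$ we also find that $J$ is the only possible associated prime of $E=H^{r+1}$.

To prove (e), assume first that $p$ has corank one. The hypothesis is invariant under linear changes of coordinates in $V$. So we may take coordinates $(u,x)$ with $u_i=f_i$ for $i<q$, and $\Sigma$ is cut out transversally by the functions $\partial f_q/\partial x_j$. Setting $du_i=0$ and $t_i=0$ for $i<q$ maps $P_m$ onto the Koszul complex of these $r+1$ functions. This is a quasi-isomorphism, as one sees by filtering by the degree in $t_q$. Thus the smooth cohomology in degree $r+1$ consists of the functions on $\Sigma$. The class of $\gamma$ is given by the coefficient of $t_q^k$ in $\vartheta_q\wedge\gamma$, so it is zero.

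For general $p$, the class of $\gamma$ lies in $E\otimes C^\infty_p$, and it vanishes near all points of corank one. Let $E_l\subset E$ be the submodule killed by $J^l$, so that $E_l=E$ for large $l$. Multiplication by the generators of $J^{l-1}$ embeds $E_l/E_{l-1}$ in a power of $E_1$. The module $E_1$ is torsion-free over $\mathcal O/J$. So $E_l/E_{l-1}$ embeds in some $(\mathcal O/J)^s$. These embeddings extend to a neighborhood of $p$, and remain injective after tensoring with $C^\infty$. If $[\gamma]\in E_l\otimes C^\infty_p$, its image in $(C^\infty_p/JC^\infty_p)^s$ is given by functions which vanish on a dense subset of $\Sigma$. That image is therefore zero, and $[\gamma]\in E_{l-1}\otimes C_p^\infty$. Descending on $l$, we get $[\gamma]=0$.
\end{proof}

\begin{lemma}\label{lem:phase}
An $n$-form $\alpha$ on $U$ whose periods on the regular fibres are zero vanishes on $\Sigma$.
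\end{lemma}

\begin{proof}
The singular fibres fill a set of measure zero, so $\int\chi(f)\,\alpha=0$ for every $\chi\in C_c^\infty(V)$. Let $p$ be a simple fold. Take coordinates in which $f=(u,Q(x))$ near $p$, and write $\alpha=a\,du\,dx$ there. If $\chi$ is supported close enough to $f(p)$, all the critical points over its support lie in this chart. The method of stationary phase gives, as $\tau\to\infty$,
\[0=\int \chi(f)e^{i\tau f_q}\alpha=c\,\tau^{-(r+1)/2}\Big(\int\chi(u,0)\,a(u,0)\,du+O(\tau^{-1})\Big),\]
with $c\neq0$. Since $\chi$ is arbitrary, $\alpha(p)=0$. Now apply (G3).
\end{proof}

\begin{proposition}\label{prop:lift}
Let $\alpha$ be an $n$-form on $U$ with zero periods on the regular fibres. There is $K\in\Omega^r(U)[[t]]$ with
\[DK=0,\qquad \vartheta\wedge K_0=\alpha,\]
whose coefficients have zero integral on every component of every regular fibre. The two equations determine $K$ up to a $D$-exact term.
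\end{proposition}

\begin{proof}
Lemmas \ref{lem:phase} and \ref{lem:div}(d) provide $K_0$. Suppose that $K_0,\dots,K_k$ have been found, and write $K_k=\sum_{|I|=k}\eta_It^I/I!$. The form $dK_k$ is $\delta$-closed. This is trivial for $k=0$, and otherwise $\delta dK_k=-d\delta K_k=-ddK_{k-1}=0$.

Let $C_y$ be a smooth family of components of regular fibres. The period of $\vartheta_i\wedge d\eta_I$ on $C_y$ is
\[\pm\frac{\partial}{\partial y_i}\int_{C_y}\eta_I=0.\]
By Lemma \ref{lem:phase} these forms vanish on $\Sigma$. By Lemma \ref{lem:div}(e), $dK_k=\delta K_{k+1}$ for some $K_{k+1}$. Its coefficients satisfy $\vartheta\wedge\eta_{I+e_i}=\pm\vartheta_i\wedge d\eta_I$, so they again have zero integrals.

For uniqueness, let $DK=0$ and $\vartheta\wedge K_0=0$. By Lemma \ref{lem:div}(b), $K_0=\delta Z_1$, so $K+DZ_1$ has no constant term. The lowest term of a cocycle without constant term is $\delta$-closed, and hence $\delta$-exact by Lemma \ref{lem:div}(c). Repeating this we obtain $K=DZ$.
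\end{proof}

The same induction, using only parts (b) and (c) of Lemma \ref{lem:div}, gives the following.

\begin{lemma}\label{lem:lower}
An $(r-1)$-form $\xi$ on $U$ with $\vartheta\wedge d\xi=0$ is the constant term of a $D$-cocycle.
\end{lemma}

The fibres of $f$ are compact analytic sets, so their homology is represented by subanalytic cycles, to which Stokes' theorem applies. Since the $df_i$ restrict to zero on a fibre, $D$-exact forms integrate to zero over these cycles.

\begin{definition}\label{def:sec}
Let $\alpha$ have zero periods on the regular fibres. Its \textbf{secondary periods} are the formal power series $\int_CK\in\R[[t]]$, where $K$ is given by Proposition \ref{prop:lift} and $C$ runs over the $r$-cycles of the singular fibres.
\end{definition}

For mild maps they always vanish, by the next lemma applied to the coefficients of $K$.

\begin{lemma}\label{lem:mild}
Let $f$ be mild. If an $r$-form $\eta$ on $U$ has zero integral on every component of every regular fibre, then it has zero integral on every $r$-cycle of a singular fibre $F_y$.
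\end{lemma}

\begin{proof}
The fibre has finitely many critical points $p_a$, with independent covectors $\lambda_a$. Near $p_a$, after an affine change in $V$ taking $y$ to $0$ and $\lambda_a$ to $dy_q$, there are analytic coordinates with $f(u,x)=(u,G(u,x))$ and $dG(0)=0$. The fibre is the zero set of $G_a=G(0,\cdot)$ in $\R^{r+1}$. Locally it is a cone over a smooth hypersurface of a small sphere $S^r$. We call the cones over the components of this hypersurface \emph{sheets}, and the cones over the components of its complement \emph{regions}. Each region carries the sign of $G_a$. Since the Hessian is non-zero, we may write $\pm G_a=z^2+G'(w)$ with $w\in\R^r$.

We claim that $H_r(F_y;\R)$ is spanned by cycles $C$, made of components of $F_y\smallsetminus\Sigma$, with the following property. At each $p_a$ one can choose a sign so that every region of that sign has either all or none of its bounding sheets in $C$.

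Let $r\geq2$. Then the components of $F_y\smallsetminus\Sigma$ are themselves a basis of cycles. If $G'$ takes positive values arbitrarily near $0$, then $\{z^2+G'>0\}$ is a single region. Indeed one can increase $|z|$ inside it, and pass from $z>0$ to $z<0$ over a point where $G'>0$. Otherwise $G'<0$ for $w\neq0$, because a zero of $G'$ would be a critical point in the fibre. Then $\{z^2+G'<0\}$ retracts onto $\{z=0,\ w\neq0\}$, and is a single region. Every sheet separates, so regions and sheets form a tree. As one sign has a single region, each region of the other sign is bounded by only one sheet. This proves the claim for $r\geq2$.

Let $r=1$. Then $F_y$ is an oriented graph, possibly with circles added. At each vertex there are $0$, $2$ or $4$ sheets, alternately incoming and outgoing. Adding a large multiple of the whole graph to any cycle makes its coefficients positive, so simple directed cycles span. At a vertex that it visits, such a cycle uses one incoming and one outgoing sheet. These two bound a region, and we choose its sign. The claim follows.

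Fix such a cycle $C$. By independence, there is a vector $v$ such that each $\lambda_a(v)$ has the sign chosen at $p_a$. Near $F_y$, the map $f$ is transverse to the line $s\mapsto y+sv$. The preimage of the line is an oriented analytic $(r+1)$-manifold $P$, with the function $s$ on it. Its levels $s=\epsilon$ are regular fibres of $f$ for small $\epsilon>0$. Near $p_a$ the $x_j$ are coordinates on $P$, and $G_a(x)=s\,(\lambda_a(v)+o(1))$. So $\{s>0\}$ consists there of the regions with the chosen sign.

Let $R_\epsilon$ be the part of $\{0<s<\epsilon\}$ which lies, near each $p_a$, in the regions bounded by sheets of $C$, and elsewhere in a collar of $C$. By the claim, its boundary is $\pm(C_\epsilon-C)$, where $C_\epsilon$ is a union of components of a regular fibre. Hence $\int_C\eta=\mp\int_{R_\epsilon}d\eta$, which tends to zero with $\epsilon$.
\end{proof}

\section{The global description of Nambu structures}\label{sec:global}

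We need the following results of Kashiwara and Schapira \cite[\S\S2--3]{KS}. Write $\C_Z$ for the constant sheaf on a closed set $Z$.

\begin{enumerate}
\item[(W1)] On a real analytic manifold $X$ there is an \emph{exact} functor $\mathcal G\mapsto\mathcal G\wt C_X^\infty$, from $\R$-constructible sheaves to soft sheaves. For $Z$ closed and subanalytic, it sends $\C_Z$ to the sheaf $\mathcal W_Z$ of Whitney functions on $Z$, that is, smooth functions modulo those flat on $Z$. It sends restriction maps to restriction maps.
\item[(W2)] Let $\pi\colon U\times V\to V$ be the projection, and let $Z\subset U\times V$ be closed, subanalytic and proper over $V$. Consider the direct image under $\pi$ of the de Rham complex in the direction of $U$, with coefficients in $\mathcal W_Z$. Its $j$-th cohomology sheaf is isomorphic to $(R^j\pi_*\C_Z)\wt C_V^\infty$, naturally in $Z$.
\end{enumerate}

Statement (W2) is their direct image theorem, in the case of a projection.

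\begin{proof}[Proof of Theorem \ref{thm:linear}]
If $\alpha=\vartheta\wedge d\zeta$, its periods vanish by Stokes' theorem. We may take $K=d\zeta$, so its secondary periods vanish too. The last sentence of the theorem is Lemma \ref{lem:mild}.

Conversely, assume that all the periods vanish. Since
\begin{equation}\label{eq:glue}
\vartheta\wedge d\big(\chi(f)\zeta\big)=\chi(f)\,\vartheta\wedge d\zeta,
\end{equation}
a partition of unity on $N$ reduces the problem to a neighborhood of one fibre. Let $K$ be given by Proposition \ref{prop:lift}. It suffices to solve $K=DZ$ near each fibre, for then $\alpha=\vartheta\wedge dZ_0$. We may use complex coefficients and take real parts at the end.

Apply (W2) to the graph of $f$. The complex in question is $(\Omega^\bullet[[t]],D)$. So $K$ defines a section $\kappa$ of $\mathcal R\wt C^\infty_V$, where $\mathcal R=R^rf_*\C$. We must show that $\kappa=0$.

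Fix $y\in V$. By (W2) over a point, the de Rham cohomology of the Whitney forms on $F_y$ has the same dimension as $H^r(F_y;\C)$ in degree $r$. Integration over cycles maps it onto $H^r(F_y;\C)$, because $F_y$ is a retract of a neighborhood. Thus a closed Whitney $r$-form on $F_y$ is exact as soon as its integrals over all cycles vanish.

Now restrict $K$ to the subset $F_y\times\{y\}$ of the graph. We obtain a formal power series in the base variable, centered at $y$. Its coefficients are closed Whitney forms on $F_y$, which at the points of $F_y$ agree with the coefficients of $K$. By hypothesis their integrals vanish, whether $F_y$ is regular or singular. So this restriction is exact. By the naturality in (W2), the image of $\kappa$ in
\[(\mathcal R_y\otimes\C_{\{y\}})\wt C_V^\infty=\mathcal R_y\otimes\C[[t]]\]
is zero, for every $y$.

Choose a subanalytic triangulation of $V$ such that $\mathcal R$ is constant, with stalk $\mathcal R_\sigma$, on each open simplex $\sigma$. The restriction maps give an injective morphism
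\begin{equation}\label{eq:embed}
\mathcal R\longrightarrow\bigoplus_\sigma\mathcal R_\sigma\otimes\C_{\bar\sigma}.
\end{equation}
By (W1), $\mathcal R\wt C_V^\infty$ embeds in $\bigoplus_\sigma\mathcal R_\sigma\otimes\mathcal W_{\bar\sigma}$. We have just seen that the component of $\kappa$ indexed by $\sigma$ has zero Taylor series at each point of $\sigma$. By continuity it is zero on $\bar\sigma$. Hence $\kappa=0$.
\end{proof}

We now bring in the hypersurface $H$. From here on $r\geq2$, and both $f$ and $f|_H$ are generic.

\begin{lemma}\label{lem:log}
Let $\zeta\in\Omega^{r-1}(\log H)$. If $\vartheta\wedge d\zeta$ is smooth, then it equals $\vartheta\wedge d\zeta'$ for a smooth form $\zeta'$.
\end{lemma}

\begin{proof}
By \eqref{eq:glue} we may work over a chart $V$. The form $\xi=\Res\zeta$ satisfies $\vartheta\wedge d\xi=0$ on $H$. Apply Lemma \ref{lem:lower} to $f|_H$, and then Borel's lemma. We get a smooth family of forms $\xi_y$ on $H\cap U$, with $y\in V$, which gives $\xi$ for $y=f(x)$ and whose differential $d\xi_y$ is flat along the graph of $f|_H$.

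Let $\rho$ be a retraction of a neighborhood of $H\cap U$ onto it. Define $\tilde\xi$ at $x$ to be $\rho^*\xi_y$ evaluated at $y=f(x)$, and cut it off away from $H$. Then $\tilde\xi$ extends $\xi$, and
\[d\tilde\xi=\theta+\sum_i df_i\wedge\theta_i,\]
with $\theta$ flat along $H$. It follows that $\vartheta\wedge d\theta=0$, and that $\log|h|\,\theta$ is smooth. Therefore
\[\vartheta\wedge d\Big(\frac{dh}{h}\wedge\tilde\xi\Big)=-\vartheta\wedge\frac{dh}{h}\wedge\theta=-\vartheta\wedge d\big(\log|h|\,\theta\big).\]
We take $\zeta'=\zeta-\frac{dh}{h}\wedge\tilde\xi-\log|h|\,\theta$.
\end{proof}

Let $\Lambda_0,\Lambda_1$ be conformal, with dual forms $\omega_0,\omega_1$, and put $\alpha=\omega_1-\omega_0$. Assume condition (i) of Theorem \ref{thm:main}. Then $\Res\alpha$ has zero periods on a dense set of regular fibres of $f|_H$, and hence on all of them. If its secondary periods also vanish, Theorem \ref{thm:linear} for $f|_H$ gives a form $\xi\in\Omega^{r-2}(M)$ such that
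\begin{equation}\label{eq:reduced}
\alpha'=\alpha-\vartheta\wedge d\Big(\frac{dh}{h}\wedge\xi\Big)
\end{equation}
has zero residue, that is, is smooth.

The integral of $d(\frac{dh}{h}\wedge\xi)$ over $C\cap\{|h|\geq\epsilon\}$ is zero, because $h$ is locally constant on the boundary. So the period of $\alpha'$ on a component $C$ of a regular fibre is the difference of the regularized volumes. Thus $\alpha'$ has zero periods on the regular fibres of $f$. By Lemma \ref{lem:log}, its secondary periods do not depend on the choice of $\xi$.

\begin{definition}\label{def:pair}
The \textbf{secondary periods of the pair} $(\Lambda_0,\Lambda_1)$ are those of $\Res\alpha$ and, when these vanish, those of $\alpha'$.
\end{definition}

The passage from the linear problem to the classification is by Moser's method.

\begin{proposition}\label{prop:moser}
The structures $\Lambda_0$ and $\Lambda_1$ are isotopic if and only if $\alpha=\vartheta\wedge d\zeta$ for some $\zeta\in\Omega^{r-1}(\log H)$.
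\end{proposition}

\begin{proof}
Given $\zeta$, let $\beta=(-1)^q\vartheta\wedge\zeta$ and $\omega_s=\omega_0+s\alpha$. Then $d\beta=\alpha$. For $s\in[0,1]$ the form $h\omega_s$ is a smooth volume form, so $i_{X_s}(h\omega_s)=-h\beta$ defines a smooth vector field $X_s$. It is tangent to the fibres because $df_i\wedge\beta=0$. It is tangent to $H$ because $dh\wedge h\beta$ vanishes along $H$. As $f$ is proper, its flow $\phi_s$ exists for $s\in[0,1]$, and
\[\frac{d}{ds}\phi_s^*\omega_s=\phi_s^*(\alpha-d\beta)=0.\]
Since $\phi_1$ also preserves $\vartheta$, we get $\phi_1^*\Lambda_1=\Lambda_0$.

Conversely, let $\phi_s$ be an isotopy between the structures, generated by $X_s$. Then $\alpha=d\beta$, where $\beta=-\int_0^1\phi_s^*(i_{X_s}\omega_1)\,ds$ is a logarithmic form killed by every $df_i$. By Lemma \ref{lem:div}(a) on $H$, its residue is a multiple of $\vartheta$. So after subtracting a form $\vartheta\wedge\frac{dh}{h}\wedge\xi$, it becomes smooth and is still killed by every $df_i$. By Lemma \ref{lem:div}(a) on $M$, the remainder is also a multiple of $\vartheta$. Hence $\beta=(-1)^q\vartheta\wedge\zeta$ with $\zeta$ logarithmic.
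\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If (i) and (ii) hold, Theorem \ref{thm:linear} applies to the form $\alpha'$ in \eqref{eq:reduced}. Thus $\alpha$ is as in Proposition \ref{prop:moser}, and the structures are isotopic.

Conversely, an isotopy preserves each component of each regular fibre and of its intersection with $H$, so (i) holds. By Proposition \ref{prop:moser}, $\alpha=\vartheta\wedge d\zeta$ with $\zeta$ logarithmic. Then $\Res\alpha=\pm\vartheta\wedge d(\Res\zeta)$ has zero secondary periods, and so does $\alpha'$ by Lemma \ref{lem:log}. This is (ii).

If $f$ and $f|_H$ are mild, (ii) is automatic by Lemma \ref{lem:mild}. Example \ref{ex:hopf} below shows that it is not automatic in general.
\end{proof}

\section{Nambu cohomology}\label{sec:cohomology}

The infinitesimal deformations of $\Lambda$ inside its conformal class are the multiples $g\Lambda$. The trivial ones are the derivatives $\Lie_X\Lambda$, with $X$ tangent to the fibres and to $H$. We denote the quotient by $H^2_{\Lambda,f}(M)$. Passing to dual forms as in Proposition \ref{prop:moser}, we find
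\[H^2_{\Lambda,f}(M)\cong\Omega^n(\log H)\big/\,\vartheta\wedge d\Omega^{r-1}(\log H).\]
That proposition identifies the isotopy classes of structures conformal to $\Lambda$ with a convex cone in this space.

Put $\mathcal H(f)=\Omega^n(M)/\vartheta\wedge d\Omega^{r-1}(M)$. Let $\mathcal H_0(f)$ be the subspace of classes with zero periods on the regular fibres; it is the space of possible secondary periods. Let $\mathcal R_0\subset R^rf_*\C$ be the subsheaf of sections which vanish at all regular values.

\begin{theorem}\label{thm:cohomology}
For a generic Nambu structure the residue gives an exact sequence
\[0\longrightarrow\mathcal H(f)\longrightarrow H^2_{\Lambda,f}(M)\longrightarrow\mathcal H(f|_H)\longrightarrow0.\]
Moreover, $\mathcal H_0(f)\otimes\C\cong\Gamma(N,\mathcal R_0\wt C_N^\infty)$, and likewise for $f|_H$.
\end{theorem}

\begin{proof}
The residue is onto. A class in its kernel has a smooth representative, as in \eqref{eq:reduced}. The first map is injective by Lemma \ref{lem:log}.

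The complex of Whitney forms along the graph of $f$ is defined without charts. By the uniqueness in Proposition \ref{prop:lift}, a class in $\mathcal H_0(f)\otimes\C$ defines a global section $\kappa$ of $\mathcal R\wt C_N^\infty$. The proof of Theorem \ref{thm:linear} shows that $\kappa=0$ only for the zero class. It also shows that the components of $\kappa$ on the simplices of top dimension vanish. The sheaf $\mathcal R_0$ is the kernel of the part of \eqref{eq:embed} indexed by these simplices. So by exactness $\kappa$ is a section of $\mathcal R_0\wt C_N^\infty$.

Conversely, $D$ commutes with multiplication by functions on $N$. So, by a partition of unity, any section of $\mathcal R_0\wt C_N^\infty$ is represented by a global cocycle $K$. The form $\vartheta\wedge K_0$ has zero periods on the regular fibres, and gives back that section.
\end{proof}

Whether secondary periods occur is therefore a topological property of the Casimir map. They are absent exactly when, for $f$ and for $f|_H$, every cohomology class of a singular fibre, in the degree of the regular fibres, is detected on the nearby regular fibres. When $N$ is a point and $M$ is connected, $\mathcal H(f)=\R$ and $\mathcal H(f|_H)$ has one generator for each component of $H$. We recover the dimension of the deformation space computed in \cite{MT}.

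\section{Some special families of Nambu structures}\label{sec:families}

In degree $n-1$, and in particular for Poisson structures on $3$-manifolds, the Casimir map is often provided by the structure itself. Let $M$ be closed and connected, with $n\geq3$ and $H^1(M;\R)=0$. Let $\Lambda$ be \emph{unimodular} of degree $n-1$, so that the $1$-form $i_\Lambda\mu$ is closed for some volume form $\mu$. Then $i_\Lambda\mu=df$, and $f$ is a Casimir map, with $H$ empty.

Generically $f$ is a Morse function with distinct critical values, and such a function is mild. The components of its levels form a tree, the Reeb graph. The volumes of the regular leaves define a positive \emph{weight function} on the edges of this tree. Theorem \ref{thm:main} gives the following counterpart of the weighted trees of \cite{Ra,MT}.

\begin{corollary}
Two such structures are isomorphic if and only if there is a diffeomorphism which makes them conformal and matches their weight functions.
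\end{corollary}

We end with a Poisson structure for which the regular leaves do not suffice.

\begin{example}\label{ex:hopf}
Let $P$ be the blow-up of $\C P^1\times\C$ at a point of $\C P^1\times\{0\}$, and let $g\colon P\to\C=\R^2$ be the projection. Its zero fibre consists of two spheres $C_1,C_2$ which meet at one point, where $g=zw$. Embed $P$ analytically in a Euclidean space. Let $\varphi_1,\dots,\varphi_m$ be a basis of the $\R^2$-valued polynomials of degree at most $5$, and put
\[f(x,a)=\Big(g(x)+\sum_j a_j\varphi_j(x),\ a\Big).\]
We restrict $f$ to a neighborhood of $(C_1\cup C_2)\times\{0\}$ on which it is proper over a small ball. The $\varphi_j$ realize arbitrary $2$-jets at any two points of $P$. Hence (G2) holds, and the critical points which are not simple folds form a subset of $\Sigma$ of smaller dimension. So $f$ is generic, with $r=2$.

Every regular fibre meets the complement of a small $4$-ball around the node in two connected pieces. Their boundaries form a Hopf link. Since linked circles cannot bound disjoint oriented surfaces in the ball, the two pieces lie in the same component of the fibre.

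Near a regular point of $C_i$, the map $f$ is a projection with fibre a disc. Let $\rho_i$ be the pullback of a compactly supported $2$-form of integral $1$ on this disc. Then $\alpha=\vartheta\wedge(\rho_1-\rho_2)$ has zero periods on all the regular fibres. We may take $K=\rho_1-\rho_2$, so the secondary period of $\alpha$ on $C_1$ is $1$. Let $\mu$ be a volume form. After shrinking the ball, $\mu+\epsilon\alpha$ is also one for small $\epsilon\neq0$. The corresponding Poisson structures are generic and conformal, and all their leaves in regular fibres have the same areas. By Theorem \ref{thm:linear} and Proposition \ref{prop:moser}, they are not isotopic.
\end{example}

\end{document}
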